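\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\lv}{\operatorname{LinkVol}}
\newcommand{\dfar}{d_{\mathrm{Farey}}}

\title[Divergent Slopes and Link Volume]{Divergent Slopes\\[5pt]
and the Link Volume of Dehn Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Rieck and Yamashita: the fillings of a one-cusped hyperbolic 3-manifold along a set of slopes have bounded link volume if and only if that set is bounded in the Farey graph.

The proof rests on a single statement about sequences of fillings of a fixed manifold. It describes the link formed by those cores whose slopes diverge in the Farey graph. When the fillings give $S^3$, for example, the exterior of this link is a connected sum of copies of $T^2\times I$.
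\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Every closed orientable 3-manifold $N$ is a cover of $S^3$ branched over a hyperbolic link. Rieck and Yamashita~\cite{RY1} introduced the \emph{link volume}
\[
\lv(N)=\inf\ p\vol(S^3\setminus L),
\]
where the infimum runs over all $p$ and all $p$-fold covers $N\to S^3$ branched over a hyperbolic link $L$. In~\cite{RY2} they determined which families of fillings $M(\beta)$ of a one-cusped hyperbolic manifold have bounded link volume. The purpose of this paper is to give a short proof of their result.

\begin{thm}[Rieck--Yamashita]
\label{thm:main}
Suppose that $\mathcal B$ is a set of slopes on the boundary of a one-cusped hyperbolic manifold $M$. Then $\{\lv(M(\beta)) \mid \beta\in\mathcal B\}$ is bounded if and only if $\mathcal B$ has finite diameter in the Farey graph.
\end{thm}

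\begin{rmk}
The subject of~\cite{RY2} is the ``only if'' direction. The ``if'' direction is quoted there from~\cite{RY1}. We prove both, and assume no result of either paper.
\end{rmk}

The Farey graph has infinite diameter, and the figure eight knot exterior has volume less than $2.03$. As in~\cite{RY2}, the theorem and hyperbolic Dehn surgery therefore give:

\begin{cor}
The link volume is unbounded on the set of closed hyperbolic manifolds of volume less than $2.03$.
\end{cor}

To state our main tool we need some terminology. A sequence of slopes on a torus is \emph{bounded} if its Farey distance from a fixed slope is bounded, and \emph{divergent} if that distance tends to infinity. A \emph{filling sequence} $(\alpha^j)$ on a manifold $X$ assigns to each torus $T\subset\partial X$ a sequence of slopes $(\alpha^j_T)_{j\ge1}$ that is either bounded or divergent. We call $T$ bounded or divergent accordingly. Filling all the tori gives a closed manifold $X(\alpha^j)$. Filling \emph{only the bounded tori} gives a manifold that we write as $X[\alpha^j]$. Thus $X[\alpha^j]$ is the exterior in $X(\alpha^j)$ of the cores attached to the divergent tori. Finally, $W_k$ is the connected sum of $k$ copies of $T^2\times I$, with $W_0=S^3$.

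\begin{thm}
\label{thm:fill}
Let $(\alpha^j)$ be a filling sequence on a manifold $X$.
\begin{enumerate}
\item[(a)] Suppose that $X(\alpha^j)\cong S^3$ for all $j$. Then there is $k\ge0$ such that $X[\alpha^j]\cong W_k$ for infinitely many $j$.
\item[(b)] Suppose that $X(\alpha^j)\cong M(\beta_j)$ for all $j$, where $M$ is a one-cusped hyperbolic manifold and $(\beta_j)$ is divergent. Then there is $k\ge0$ such that $X[\alpha^j]\cong M\,\#\,W_k$ for infinitely many $j$.
\end{enumerate}
\end{thm}

The ``only if'' direction follows quickly. If $(\beta_j)$ diverges and $\lv(M(\beta_j))$ is bounded, then infinitely many of the covers $M(\beta_j)\to S^3$ are fillings of one unbranched cover. Removing the divergent cores upstairs and downstairs leaves a map $M\#W_k\to W_l$ that is a covering on the boundary. No such map exists, because every boundary torus of $W_l$ injects in first homology and $\partial M$ does not.

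\bigskip\noindent
The only earlier proof of this direction that we know is the one in~\cite{RY2}, a paper of 77 pages. It attaches to each manifold a tree built from minimally non-hyperbolic fillings, and shows that the tree is finite by means of the Gromov norm and the well-ordering of volumes. Separate inductions over this tree then give cosmetic surgery theorems for $T^2\times I$, the solid torus, hyperbolic manifolds and $S^3$, and further inductions treat the resulting cases. Here all of this is replaced by one induction, on the number of boundary tori and decomposing tori. The new point is to follow only the diffeomorphism type of $X[\alpha^j]$. Each reduction of $X$ either preserves this manifold or splits it as a connected sum, so there are no side conditions to carry along. Like the original, our proof gives no explicit lower bound for the link volume.

Several ingredients come from earlier work. The reduction to a fixed cover is the Structure Theorem of~\cite{RY1}. From~\cite{RY2} (numbered as in the arXiv version) come our Lemma~\ref{lem:cover}, which is Lemma~3.4 there, and the discovery that Hopf links account for unbounded slopes in $S^3$, which is Theorem~10.1 there. Our Lemma~\ref{lem:solid} is close to the Seifert fibered cases of Theorems~6.1 and~7.1 of that paper, and our homological contradiction is a relative of the degree argument in its Lemma~14.3. Martelli~\cite{Ma}, extending work of Gordon~\cite{Go}, studied sequences of fillings by filling the constant slopes and inducting on the number of geometric pieces, and our induction has the same shape. Recognizing a core as the shortest geodesic is a standard device; see~\cite{BHW}.

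Section~\ref{sec:background} lists the classical results that we use, and Section~\ref{sec:farey} contains three elementary lemmas about slopes. Theorem~\ref{thm:fill} is proved in Section~\ref{sec:fill} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Background}
\label{sec:background}

\subsection{Notation}
Unless stated otherwise, a \emph{manifold} is a compact connected orientable 3-manifold whose boundary is a union of tori, possibly empty. It is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. A \emph{slope} on a torus is an isotopy class of unoriented essential simple closed curves, and $\Delta$ is the geometric intersection number of slopes. The \emph{cores} of a filling are the core curves of the attached solid tori. Homology has integer coefficients unless indicated.

\subsection{Seifert fibered spaces and torus decompositions}
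We write $f$ for the slope of a fiber on any boundary torus of a Seifert fibered manifold. A fiber is \emph{exceptional} if its multiplicity exceeds $1$. For the following facts see~\cite{Se} or~\cite[Chapter~VI]{Ja}.
\begin{enumerate}
\item[(S1)] A Seifert fibration extends over the filling along any slope $\alpha\ne f$, and the core becomes a fiber of multiplicity $\Delta(\alpha,f)$.
\item[(S2)] A Seifert fibered manifold with compressible boundary is a solid torus. Any Seifert fibration of a solid torus has base a disk and at most one exceptional fiber. If $\mu$ is the meridian, then $\Delta(\mu,f)$ is the multiplicity of that fiber, or $1$ if there is none.
\item[(S3)] Any Seifert fibration of $S^3$ has base $S^2$ and at most two exceptional fibers.
\end{enumerate}

An irreducible manifold $X$ with non-empty boundary can be cut along finitely many disjoint incompressible tori into \emph{pieces}, each of which is Seifert fibered or hyperbolic~\cite{JS,Jo,Th2}. Let $t(X)$ be the least number of tori needed. If $X$ is reducible or closed, set $t(X)=0$. Recall also that when manifolds with incompressible boundary are glued along boundary tori, those tori are incompressible in the union.

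\subsection{Hyperbolic manifolds}
A hyperbolic manifold is irreducible, has incompressible boundary, and is not Seifert fibered. If it is closed, it contains no incompressible torus. We use three further facts.
\begin{enumerate}
\item[(H1)] \emph{Rigidity} (Mostow--Prasad, with Waldhausen's isotopy theorem; see \cite{BP,Pr,Wa}). Diffeomorphic hyperbolic manifolds are isometric. The diffeomorphisms between two cusped hyperbolic manifolds fall into finitely many isotopy classes.
\item[(H2)] \emph{Hyperbolic Dehn surgery} (\cite{Th1}; for this formulation see \cite[Theorems~2.1 and~2.4]{La}). Let $X$ be hyperbolic. On each torus in a non-empty collection of components of $\partial X$ take a sequence of pairwise distinct slopes, and let $X_j$ be the $j$th filling. There is $\epsilon>0$ such that for all large $j$ the manifold $X_j$ is hyperbolic, $\vol(X_j)<\vol(X)$, the cores are geodesics, and every other primitive closed geodesic has length at least $\epsilon$. The lengths of the cores tend to $0$.
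\item[(H3)] \emph{J\o rgensen--Thurston} (\cite{Th1}, \cite[Chapter~E]{BP}). Volumes of hyperbolic manifolds have a positive lower bound. For each $V$ there is a finite list of manifolds such that every hyperbolic manifold of volume less than $V$ is obtained from one of them by filling some, possibly none, of its boundary tori.
\end{enumerate}

\section{Bounded and divergent slopes}
\label{sec:farey}

The vertices of the \emph{Farey graph} of a torus are its slopes, and $\alpha$ is adjacent to $\beta$ when $\Delta(\alpha,\beta)=1$. We write $\dfar$ for the path metric. A diffeomorphism of tori induces an isometry of Farey graphs. Every sequence of slopes has a subsequence that is bounded or divergent.

\begin{lem}
\label{lem:delta}
Any two slopes satisfy $\dfar(\alpha,\beta)\le\Delta(\alpha,\beta)$.
\end{lem}

\begin{proof}
Induct on $q=\Delta(\alpha,\beta)$, the case $q\le1$ being clear. Choose coordinates with $\alpha=1/0$ and $\beta=a/q$. If $q\ge2$, there are integers $b,r$ with $ar-bq=1$ and $0<r<q$. The slope $b/r$ is adjacent to $\beta$, and $\Delta(\alpha,b/r)=r<q$.
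\end{proof}

\subsection{Coverings}
Slopes on $T$ are the same as lines in $H_1(T;\mathbb Q)$, so a finite cover of tori $\phi\colon T\to T'$ induces a bijection $\phi_*$ of slopes.

\begin{lem}
\label{lem:cover}
Both $\phi_*$ and its inverse are Lipschitz. Hence a sequence of slopes on $T$ is bounded, or divergent, exactly when its image is.
\end{lem}

\begin{proof}
If $\phi$ has degree $p$, then $\phi_*$ is given by an integer matrix of determinant $\pm p$. It sends adjacent slopes to slopes with $\Delta\le p$, so it is $p$-Lipschitz by Lemma~\ref{lem:delta}. The inverse is given by the adjugate matrix, which has the same determinant.
\end{proof}

\subsection{Solid tori}
The next lemma says that when a Seifert fibered manifold is filled to a solid torus, the meridian records whether a divergent slope was used.

\begin{lem}
\label{lem:solid}
Let $P$ be Seifert fibered and let $F$ be a component of $\partial P$. On every other component $T$ take a bounded or divergent sequence of slopes $\alpha^j_T\ne f$. Suppose that for all $j$ the resulting filling of $P$ is a solid torus $V_j$, and let $\mu_j$ be its meridian on $F$. Then one of the following holds.
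\begin{enumerate}
\item No $T$ is divergent, and $(\mu_j)$ is bounded.
\item Exactly one $T$ is divergent, and $(\mu_j)$ is divergent. For large $j$, filling only the bounded tori of $P$ gives $F\times I$.
\end{enumerate}
\end{lem}

\begin{proof}
By (S1) the fibration extends over $V_j$. By (S2) there are two possibilities for each $j$.

The first is that none of the attached cores is exceptional. Then $\dfar(\mu_j,f)\le\Delta(\mu_j,f)\le m$, where $m$ is the largest multiplicity of a fiber of $P$.

The second is that the core attached to some $T$ is the only exceptional fiber of $V_j$. Removing the solid torus attached to $T$ leaves a circle bundle over an annulus, that is, a copy of $F\times I$. The product structure gives a diffeomorphism $T\to F$ that takes $f$ to $f$ and $\alpha^j_T$ to $\mu_j$. Therefore
\[
\dfar(\mu_j,f)=\dfar(\alpha^j_T,f).
\]

If no $T$ is divergent, these two estimates give (1). If some $T$ is divergent, then $\Delta(\alpha^j_T,f)\ge2$ for large $j$ by Lemma~\ref{lem:delta}. So the second possibility occurs, with this $T$, for all large $j$. This gives (2).
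\end{proof}

\section{The exterior of the divergent cores}
\label{sec:fill}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
We prove (a) and (b) together, by induction on the pair $(|\partial X|,t(X))$ in lexicographic order. Here $|\partial X|$ is the number of boundary tori. We may pass to a subsequence at any time, since this changes neither the hypotheses nor which tori are bounded.

Write $N_j=X(\alpha^j)$. In (b) we may take the $\beta_j$ pairwise distinct. By (H2) we may then assume that every $N_j$ is hyperbolic, and the length of its shortest closed geodesic tends to $0$. So in both (a) and (b), $N_j$ is irreducible and contains no incompressible torus.

If $\partial X=\emptyset$, then $X[\alpha^j]=N_j=X$ for all $j$. Thus (a) holds with $k=0$, while the hypothesis of (b) cannot hold, by (H1). So let $\partial X\ne\emptyset$.

\medskip\noindent
{\bf Case One: on some torus $T$, one slope occurs infinitely often.}
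Then $T$ is bounded. Pass to a subsequence on which $\alpha^j_T$ is constant, and replace $X$ by its filling along this slope. This changes neither $N_j$ nor $X[\alpha^j]$, and it lowers $|\partial X|$. The result follows by induction.

In the remaining cases we may therefore assume, after passing to a subsequence, that on each torus $T$ the slopes $\alpha^j_T$ are pairwise distinct. In particular they eventually avoid any given slope.

\medskip\noindent
{\bf Case Two: $X$ is reducible.}
Every sphere in $X$ separates $N_j$, and hence separates $X$. So $X=X_1\#X_2$, where neither summand is $S^3$. Restricting $\alpha^j$ to the summands, we have
\[
N_j=X_1(\alpha^j)\,\#\,X_2(\alpha^j)
\qquad\text{and}\qquad
X[\alpha^j]=X_1[\alpha^j]\,\#\,X_2[\alpha^j].
\]
Since $N_j$ is irreducible, we can pass to a subsequence and renumber so that $X_1(\alpha^j)\cong N_j$ and $X_2(\alpha^j)\cong S^3$. Then $X_1$ satisfies the same hypothesis as $X$, and $X_2$ satisfies that of (a). We saw above that a closed manifold satisfying either hypothesis is $S^3$. Hence both summands have boundary, and each has fewer boundary tori than $X$. Apply the inductive hypothesis to $X_1$ and then, along the resulting subsequence, to $X_2$. Since $W_k\#W_l\cong W_{k+l}$, the result follows.

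\medskip\noindent
{\bf Case Three: $X$ is irreducible and $t(X)>0$.}
Cut $X$ along $t(X)$ incompressible tori into Seifert fibered and hyperbolic pieces. The same tori cut $N_j$ into fillings of these pieces. As $N_j$ contains no incompressible torus, one of the filled pieces, $V_j$, has compressible boundary. After passing to a subsequence, $V_j$ is a filling of one fixed piece $P$. By (H2), $P$ is not hyperbolic. So $P$ is Seifert fibered, and we may assume that none of its filling slopes is a fiber. By (S1) and (S2), $V_j$ is a solid torus.

Thus $P$ meets the rest of $X$ along the single torus $F=\partial V_j$. Write $X=X'\cup_F P$. Since $F$ is incompressible in $X$, we have $P\ne V_j$, so $P$ contains a component of $\partial X$. Hence $|\partial X'|\le|\partial X|$. The tori other than $F$ cut $X'$ into the remaining pieces, so $t(X')<t(X)$.

Give $F$ the meridian $\mu_j$ of $V_j$, and keep the old slopes on the rest of $\partial X'$. By Lemma~\ref{lem:solid} this defines a filling sequence $(\gamma^j)$ on $X'$, and $X'(\gamma^j)=N_j$. In alternative (1) of the lemma, $X[\alpha^j]=X'[\gamma^j]$. In alternative (2), for large $j$, the manifold $X[\alpha^j]$ is $X'[\gamma^j]$ with a collar $F\times I$ attached. Either way the result follows from the inductive hypothesis for $X'$.

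\medskip
If $X$ is irreducible and $t(X)=0$, we are in one of the last two cases.

\medskip\noindent
{\bf Case Four: $X$ is Seifert fibered.}
We may assume that no filling slope is a fiber. Then $N_j$ is Seifert fibered, so we are in (a). For large $j$ the cores attached to divergent tori are exceptional fibers, by (S1) and Lemma~\ref{lem:delta}. By (S3) there are at most two divergent tori. If there are none, then $X[\alpha^j]=S^3=W_0$. If there are two, then $X[\alpha^j]$ is a circle bundle over an annulus, and so is $W_1$.

Suppose that there is exactly one divergent torus $F$. Then $X[\alpha^j]$ fibers over a disk with at most one exceptional fiber, so it is a solid torus. Its meridians $\mu_j$ form a bounded sequence by Lemma~\ref{lem:solid}. Filling it along $\alpha^j_F$ gives $S^3$, so $\Delta(\alpha^j_F,\mu_j)=1$. Then $(\alpha^j_F)$ is bounded, a contradiction.

\medskip\noindent
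{\bf Case Five: $X$ is hyperbolic.}
By (H2), $N_j$ is hyperbolic for large $j$, so we are in (b). Choose $\epsilon$ as in (H2) for both $X$ and $M$. By (H1) there is an isometry $M(\beta_j)\to X(\alpha^j)$. For large $j$, the primitive closed geodesics shorter than $\epsilon$ on either side are exactly the cores. So $X$ has one boundary torus, and the isometry takes core to core. It therefore gives a diffeomorphism $h_j\colon M\to X$ taking $\beta_j$ to $\alpha^j$. By (H1) we may assume that all the $h_j$ are isotopic. Then $(\alpha^j)$ is divergent because $(\beta_j)$ is, and $X[\alpha^j]=X\cong M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Bounded link volume implies bounded slopes}
Suppose that $\mathcal B$ has infinite diameter, but $\lv(M(\beta))<V$ for all $\beta\in\mathcal B$. Choose a divergent sequence $(\beta_j)$ in $\mathcal B$. For each $j$ choose a $p_j$-fold cover $\phi_j\colon M(\beta_j)\to S^3$, branched over a hyperbolic link $L_j$, with $p_j\vol(S^3\setminus L_j)<V$.

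By (H3) the degrees $p_j$ are bounded, and after passing to a subsequence the exteriors of the $L_j$ are all obtained by filling one manifold $E$. Hence $S^3=E(\gamma^j)$ for some slopes $\gamma^j$ on $\partial E$, and $L_j$ is a union of cores of this filling. The restriction $\phi_j^{-1}(E)\to E$ is an unbranched cover. It is connected, since $\phi_j^{-1}(E)$ is a link exterior in $M(\beta_j)$. As $\pi_1(E)$ is finitely generated, $E$ has finitely many covers of each degree. So we may assume that these restrictions are all one cover $\phi\colon X\to E$.

The preimage of each solid torus attached to $E$ is a union of solid tori, and their meridians map to multiples of its meridian. Thus $M(\beta_j)=X(\alpha^j)$, where
\[
\phi_*(\alpha^j_T)=\gamma^j_{\phi(T)}
\]
for every component $T$ of $\partial X$. Pass to a subsequence so that $(\gamma^j)$ is a filling sequence. By Lemma~\ref{lem:cover}, $(\alpha^j)$ is also a filling sequence, and $T$ is divergent exactly when $\phi(T)$ is. Therefore $\phi_j$ restricts to a map $X[\alpha^j]\to E[\gamma^j]$ that is a covering on the boundary.

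Apply Theorem~\ref{thm:fill}(a) to $E$ and then, along the resulting subsequence, Theorem~\ref{thm:fill}(b) to $X$. We obtain $j$, $k$ and $l$ with
\[
X[\alpha^j]\cong M\,\#\,W_k
\qquad\text{and}\qquad
E[\gamma^j]\cong W_l .
\]
Let $T$ be the boundary torus of $X[\alpha^j]$ that corresponds to $\partial M$. The map $\phi_j$ and the inclusions give a commutative diagram
\[
\begin{array}{ccc}
H_1(T) & \longrightarrow & H_1(M\#W_k)\\[4pt]
\big\downarrow & & \big\downarrow\\[4pt]
H_1(\phi(T)) & \longrightarrow & H_1(W_l).
\end{array}
\]
The left arrow is injective, because $T\to\phi(T)$ is a cover of tori. The bottom arrow is injective, because $\phi(T)$ is a boundary torus of a summand $T^2\times I$. Hence the top arrow is injective. But it factors through $H_1(\partial M)\to H_1(M)$, whose kernel has rank one by Poincar\'e--Lefschetz duality. This contradiction proves the ``only if'' direction. \qed

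\subsection{Bounded slopes imply bounded link volume}
This direction is independent of Theorem~\ref{thm:fill}. It was first proved in~\cite{RY1}, with a linear bound. As in that paper we use 3-fold covers and the Montesinos move, but we obtain hyperbolicity from a theorem of Myers instead of from alternating diagrams.

A 3-fold branched cover is \emph{simple} if every meridian of the branch set has a transposition as its monodromy. A compact connected orientable 3-manifold with non-empty boundary, of any genus, is \emph{excellent} if it is irreducible, boundary irreducible, atoroidal, anannular and not a ball. An excellent manifold bounded by tori is hyperbolic~\cite{Th2}. We need three standard results.
\begin{enumerate}
\item[(C1)] (Berstein--Edmonds~\cite[Section~6]{BE}.) If a manifold $Q$ has non-empty connected boundary, then every simple 3-fold cover $\partial Q\to S^2$ extends to a simple 3-fold cover $Q\to B^3$, branched over a tangle.
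\item[(C2)] (The Montesinos move~\cite{Mo}.) Suppose that a disk $D$ meets the branch link of a simple 3-fold cover $N\to S^3$ transversely in two points and has connected preimage. Then $N$ is also a simple 3-fold cover branched over the link obtained by making $3n$ full twists along $D$, for any $n$. (A ball around $D$ is covered by a ball both before and after the move.)
\item[(C3)] (Myers~\cite[Theorem~1.1 and Lemma~2.1]{My}.) A properly embedded arc in a manifold is homotopic, relative to its endpoints, to an arc with excellent exterior. Moreover, let $Q'$ be obtained by cutting a manifold $Q$ along a connected, two-sided, properly embedded surface of negative Euler characteristic. If $Q'$ is excellent, and both the two copies of the surface and their complement in $\partial Q'$ are incompressible in $Q'$, then $Q$ is excellent.
\end{enumerate}

Choose a simple 3-fold cover $\partial M\to S^2$ with branch points $x_1,\dots,x_6$, having monodromy $(12)$ at the first four and $(23)$ at the last two. For $i=1,2$, the standard half twist $\sigma_i$ exchanging $x_i$ and $x_{i+1}$ lifts, up to isotopy, to the Dehn twist $\tau_i$ about a slope $c_i$, and $\Delta(c_1,c_2)=1$. The neighbors of $c_1$ in the Farey graph are the slopes $\tau_1^a\tau_2(c_1)$ with $a\in\mathbb Z$. By induction, any slope at distance $r$ from $c_1$ has the form
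\[
\beta=\tau_1^{a_1}\tau_2\cdots\tau_1^{a_r}\tau_2(c_1).
\]
Use (C1) to extend $\partial M\to S^2$ over $M$, and also over a solid torus with meridian $c_1$. Gluing the two extensions presents $M(\beta)$ as a simple 3-fold cover of $S^3$. Its branch link consists of two fixed tangles joined by the braid $\sigma_1^{a_1}\sigma_2\cdots\sigma_1^{a_r}\sigma_2$.

Now suppose that $(\beta_j)$ is bounded but $\lv(M(\beta_j))\to\infty$. Let $L_j$ be the branch link just constructed for $\beta_j$. Pass to a subsequence on which $r$ is constant and each exponent $a_i$ either is constant or takes pairwise distinct values of one parity. For each non-constant exponent, place a small circle around the two strands being twisted. Let $C$ be the union of these circles and let $Z$ be the exterior of $L_1\cup C$. Twisting along the disks bounded by $C$ identifies $Z$ with the exterior of $L_j\cup C$, and takes meridians of $L_1$ to meridians of $L_j$. So the exteriors of the $L_j$ are obtained from $Z$ by filling each torus around $C$ along pairwise distinct slopes. The cover $M(\beta_j)\to S^3$ restricts to a connected 3-fold cover of $Z$, which we may assume does not depend on $j$.

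The monodromy group of this cover is transitive and contains a transposition, so it is the full symmetric group. Hence there is an arc $e\subset Z$, with both ends on the tori around $L_1$, such that the meridians at its two ends have different monodromies when compared along $e$. This property is preserved by homotopy relative to the endpoints, so by (C3) we may assume that $e$ has excellent exterior in $Z$. Thicken $e$ to a narrow disk $D$ that misses $C$ and meets $L_1$ transversely in two points, one at each end of $e$. The pair of pants $D\cap Z$ has connected preimage.

Let $Q$ be the exterior of $\partial D$ in $Z$. Cutting $Q$ along the pair of pants $D\cap Q$ gives the exterior of $e$ in $Z$. The boundary of this exterior is incompressible, and it is made up of the two copies of $D\cap Q$ together with annuli and tori. As none of these parts is a disk, all of them are incompressible. By (C3), $Q$ is excellent, and hence hyperbolic.

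Finally, regard $D\cap Z$ as lying in the exterior of $L_j\cup C$, and cap it off with two meridian disks of $L_j$. Let $L_j'$ be obtained from $L_j$ by $3j$ full twists along the resulting disk. By (C2), $M(\beta_j)$ is a 3-fold cover branched over $L_j'$. The exteriors of the $L_j'$ are obtained from $Q$ by filling each torus around $C\cup\partial D$ along pairwise distinct slopes. By (H2), for large $j$ the link $L_j'$ is hyperbolic and
\[
\lv(M(\beta_j))\le 3\vol(S^3\setminus L_j')<3\vol(Q).
\]
This contradiction proves the ``if'' direction, and with it Theorem~\ref{thm:main}. \qed

\end{document}
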